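\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{On the spectrum of residual $p$-finiteness growth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wr}{\mathcal{W}}

\begin{document}

\maketitle

\begin{abstract}
In \cite{Brad} Bradford asked which functions occur as the residual finiteness growth $\F_{G,p}$ of a finitely generated group $G$ when only finite $p$-groups are allowed as quotients. We determine the superpolynomial part of this spectrum, up to a power of $\log n$ in the exponent. There is a gap: if $\log \F_{G,p}(n)=o(\sqrt n)$, then $G$ is virtually nilpotent and $\F_{G,p}$ is polynomially bounded. The exponent $1/2$ is sharp, being attained by $\Z\wr\Z$. There is no further gap: every nondecreasing function above $\exp(\sqrt n\log(n)^8)$ is, up to a bounded power and a rescaling, realized by a solvable group. We also realize every function which is at least exponential, in the same sense, as a residual girth.
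\end{abstract}

\section{Introduction}

Fix a prime $p$. A group $G$ is \emph{residually $p$} if each of its nontrivial elements survives in a quotient which is a finite $p$-group. When $G$ has a finite generating set $S$, the \emph{residual $p$-finiteness growth function} $\F^S_{G,p}(n)$ is the least integer such that each nontrivial element of length at most $n$ survives in such a quotient of at most that order. Allowing all finite quotients gives the residual finiteness growth function $\F^S_G$ of Bou-Rabee \cite{BouRab}.

The inverse problem for $\F^S_G$ has received much attention. Bou-Rabee and Seward \cite{BoRaSewa} showed that $\F_G^S$ can be arbitrarily large, and Bradford \cite{Brad} realized all regular functions above $\exp(n\log(n)^2\log\log(n)^{1+\epsilon})$. Darbinyan \cite{Darb} lowered this threshold to $\exp(\epsilon n\log n)$ using solvable groups, and Vandeputte \cite{Vand} obtained intermediate growth from groups of P.~Hall. Bradford's groups contain large alternating groups, so are not residually $p$, and he ends by asking for the spectrum of $\F^S_{G,p}$ \cite[Question 4.2]{Brad}. We show that this spectrum has one gap above the polynomial range, and we locate it.

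\begin{thm}[Theorem \ref{GapRestated}] \label{MainGap}
Let $G$ be a residually $p$ group, generated by a finite set $S$. The following are equivalent:
\begin{itemize}
\item[(i)] $\log \F^S_{G,p}(n)=o(\sqrt n)$;
\item[(ii)] $\F^S_{G,p}$ is bounded above by a polynomial;
\item[(iii)] $G$ is virtually nilpotent.
\end{itemize}
\end{thm}

The exponent $1/2$ cannot be improved.

\begin{thm}[Theorem \ref{WreathRestated}] \label{MainWreath}
Let $W=\Z\wr\Z$, with a finite generating set $S$. There exist $c,C>0$ such that for all sufficiently large $n$,
\[
\exp(c\sqrt n)\leq \F^S_{W,p}(n)\leq \exp\big(C\sqrt n\log(n)^{3/2}\big).
\]
\end{thm}

We know of no earlier group whose residual $p$-finiteness growth has been shown to be superpolynomial and subexponential. Slightly above this growth rate, everything occurs. As in \cite{Brad}, we write $F_1\approx^s F_2$ (\emph{strong equivalence}) if $F_1(n)\leq F_2(Cn)$ and $F_2(n)\leq F_1(Cn)$ for some $C$ and all $n$.

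\begin{thm} \label{MainSpec}
Let $F:\N\to\N$ be a nondecreasing function such that:
\begin{itemize}
\item[(a)] $F(n)\geq\exp\big(c\sqrt n\log(n)^8\big)$ for some $c>0$ and all $n$;
\item[(b)] $F(n)^{C_1}\leq F(C_2n)$ for some $C_1,C_2>1$ and all $n$.
\end{itemize}
Then there is a centre-by-metabelian residually $p$ group $G$, generated by a set $S$ of three elements, such that $\F^S_{G,p}\approx^sF$.
\end{thm}

Condition (b) is the regularity hypothesis of \cite{Brad}. Without it we still realize $F$ up to a bounded power (Theorem \ref{TechSpec}). Together the three theorems determine the possible exponents.

\begin{coroll} \label{MainCor}
Let $\alpha\geq0$. There is an infinite finitely generated residually $p$ group $G$ with $\log\log\F^S_{G,p}(n)/\log n\to\alpha$ if and only if $\alpha=0$ or $\alpha\geq1/2$. For each $\alpha>1/2$ one can arrange that $\F^S_{G,p}\approx^s\exp(n^\alpha)$.
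\end{coroll}

Bradford's question also concerns the function $\RG^S_{G,p}(n)$, the least order of a finite $p$-group quotient into which the whole ball of radius $n$ injects. Allowing all finite quotients gives the \emph{residual girth} $\RG^S_G$ of \cite{BoRaMcR}. For the latter, \cite{Brad} realizes the functions satisfying $F(n)^n\leq F(Cn)$, a condition which excludes every $\exp(n^\alpha)$. A simpler version of our construction reaches down to the exponential function.

\begin{thm} \label{MainGirth}
Let $F:\N\to\N$ be nondecreasing, satisfy (b), and satisfy $F(n)\geq\exp(cn)$ for some $c>0$ and all $n$. Then there is a residually $p$ group $G$, generated by a finite set $S$, such that $\RG^S_{G,p}\approx^s\RG^S_G\approx^sF$.
\end{thm}

We do not decide whether $\RG^S_{G,p}$ or $\RG^S_G$ can be of intermediate growth.

Theorem \ref{MainGap} should be compared with Grigorchuk's theorem \cite{Grig} that a residually $p$ group of word growth strictly below $\exp(\sqrt n)$ is virtually nilpotent. That theorem gives a gap for $\RG_{G,p}$, which dominates word growth. It does not give one for $\F_{G,p}$, which can be far smaller than word growth, as $\Z\wr\Z$ shows. Closer to our result are Bou-Rabee's characterization of nilpotent groups by polylogarithmic growth with respect to nilpotent quotients \cite{BouRab}, and his lower bound $2^{\sqrt n}$ for free groups \cite{BouRabSol}. Like that bound, and like \cite{MalPut}, our proof exploits the inclusion of the $k$th derived subgroup in the $2^k$th term of the lower central series. In a free group one can write down short nontrivial elements of the derived subgroups. In an arbitrary group these words may vanish, and our substitute is Lemma \ref{CostLem}. The last step of the proof follows the arguments of Milnor and Wolf \cite{Milnor,Wolf}.

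Our examples are central quotients of a variant of a group of Hall \cite{Hall}. Related groups are used in \cite{Darb,Vand}. We identify a sequence of short central elements with a sequence of very deep ones. The difficulty is to show that no other short element becomes too deep as a result. We do this with Wronskians and a $p$-adic estimate for polynomials with small coefficients.

\subsection*{Notation}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The lower central series of $G$ is $G=\gamma_1\geq\gamma_2\geq\cdots$, and the derived series is $G=G^{(0)}\geq G^{(1)}\geq\cdots$. Word length is denoted by $|g|$, and $B(n)=\{g:|g|\leq n\}$. A \emph{$p$-quotient} is a quotient which is a finite $p$-group. The $p$-adic valuation is $\nu_p$. Non-integer arguments of functions on $\N$ are rounded up. Standard facts on nilpotent and polycyclic groups can be found in \cite{Segal}.

\section{Preliminaries}

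\subsection{Residual $p$-finiteness growth}

Let $G$ be residually $p$ and generated by a finite set $S$. The \emph{$p$-depth} of a nontrivial element is the least $a$ such that it survives in a quotient of order $p^a$. Let $\delta_G(n)$ be the largest $p$-depth of a nontrivial element of $B(n)$, or $0$ if there is none. Thus $\F^S_{G,p}(n)=p^{\delta_G(n)}$. Changing $S$ replaces $\delta_G$ by a strongly equivalent function. A group of order $p^a$ has nilpotency class at most $a$, so $\gamma_{a+1}$ dies in every quotient of that order.

\begin{lem} \label{RegLem}
Let $F$ be nondecreasing and unbounded and satisfy (b), and put $f=\max(1,\lceil\log_pF\rceil)$. Suppose $X:\N\to\N$ satisfies $f(n)\leq\log_pX(Cn)$ and $\log_pX(n)\leq Cf(Cn)$ for some $C\geq 1$ and all $n$. Then $X\approx^sF$, provided $X$ is nondecreasing.
\end{lem}

\begin{proof}
We have $F(n)\leq X(Cn)$. For large $n$ we have $X(n)\leq F(Cn)^{2C}$, which is at most $F(C'n)$ by repeated use of (b). As $F$ is unbounded, enlarging $C'$ deals with the remaining $n$.
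\end{proof}

\begin{propn} \label{NilpProp}
If $G$ is virtually nilpotent then $\RG^S_{G,p}$, and hence $\F^S_{G,p}$, is bounded above by a polynomial.
\end{propn}

\begin{proof}
Let $\Gamma_0$ be a nilpotent normal subgroup of finite index. Let $\Gamma_1$ be the intersection of the normal subgroups of $p$-power index which contain $\Gamma_0$. Then $\Gamma_1$ has $p$-power index. It has the same image as $\Gamma_0$ in every $p$-quotient, so it is nilpotent. Its torsion subgroup is finite, so it contains a torsion-free subgroup $\Gamma$ which is normal and of $p$-power index in $G$.

Embed $\Gamma$ in a group of unitriangular integer matrices. The entries of elements of $\Gamma\cap B(2n)$ are polynomially bounded in $n$. Reducing modulo the first power of $p$ beyond this bound gives a normal subgroup of $\Gamma$, of $p$-power index $n^{O(1)}$, which meets $B(2n)$ trivially. It has at most $[G:\Gamma]$ conjugates in $G$. Their intersection is normal in $G$ and again has $p$-power index $n^{O(1)}$.
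\end{proof}

\subsection{Short generators in nilpotent quotients}

In this subsection $G$ is any group generated by a finite set $S$.

\begin{lem} \label{ConjLem}
Let $N$ be the normal closure of $X\subseteq G$. For all $a\geq1$,
\[
N\subseteq\langle x^g: x\in X,\ g\in B(a)\rangle\,\gamma_{a+1}.
\]
\end{lem}

\begin{proof}
Put $X_0=X$ and $X_{i+1}=\{[x,s]:x\in X_i,\ s\in S\cup S^{-1}\}$. By induction, $X_i$ lies in $\gamma_{i+1}$ and in $\langle x^g:x\in X,\ g\in B(i)\rangle$. Since $x^s=x[x,s]$, the subgroup $\langle X_0,\ldots,X_{a-1}\rangle\gamma_{a+1}$ is normal. It therefore contains $N$.
\end{proof}

\begin{defn}
A normal subgroup $N$ of $G$ has \emph{cost at most $\kappa$} if for all $a\geq1$,
\[
N\subseteq\langle N\cap B(\kappa a)\rangle\,\gamma_{a+1}.
\]
\end{defn}

By Lemma \ref{ConjLem}, the normal closure of a finite set has finite cost. So do the terms of the derived series, although they need not be finitely normally generated.

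\begin{lem} \label{CostLem}
If $N$ has cost at most $\kappa$ then $[N,N]$ has cost at most $2\kappa+2$. In particular $G^{(k)}$ has cost at most $3\cdot2^k-2$.
\end{lem}

\begin{proof}
Let $N_b=\langle N\cap B(\kappa b)\rangle$. Any $g\in N\cap\gamma_b$ can be written as $hg'$ with $h\in N_b$ and $g'\in\gamma_{b+1}$, and then $g'\in N$ and $h\in\gamma_b$. Hence
\[
N\cap\gamma_b=(N_b\cap\gamma_b)(N\cap\gamma_{b+1}).
\]
Fix $a\geq1$. It follows that, modulo $\gamma_{a+1}$, the group $N$ is generated by the subgroups $N_b\cap\gamma_b$ with $1\leq b\leq a$.

Let $X$ be the set of commutators $[u,v]$ with $u\in N\cap B(\kappa b)$, $v\in N\cap B(\kappa c)$ and $b+c\leq a$. Then $X\subseteq[N,N]\cap B(2\kappa a)$. Let $M$ be the normal closure of $X$. Modulo $M\gamma_{a+1}$, the subgroups $N_b\cap\gamma_b$ and $N_c\cap\gamma_c$ commute for all $b$ and $c$. This holds by the definition of $X$ when $b+c\leq a$, and because $[\gamma_b,\gamma_c]\leq\gamma_{a+1}$ otherwise. Thus $[N,N]\leq M\gamma_{a+1}$. By Lemma \ref{ConjLem}, $M$ is generated modulo $\gamma_{a+1}$ by elements of $[N,N]$ of length at most $2\kappa a+2a$.

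The last assertion follows by induction, as $G$ has cost at most $1$.
\end{proof}

\subsection{Number-theoretic observations}

Let $R=\Z[t,t^{-1}]$, and let $\m$ be the ideal $(p,t-1)$. For $h=\sum a_it^i$ put $\|h\|=\sum|a_i|$. The \emph{exponents} of $h$ are the $i$ with $a_i\neq0$, and the \emph{width} of $h$ is the difference between the largest and the smallest of them.

The element $t$ is already invertible in $\Z[t]/(p,t-1)^m$, so this ring equals $R/\m^m$. Hence $|R/\m^m|=p^{m(m+1)/2}$, and for a polynomial with integer coefficients,
\begin{equation} \label{TaylorEq}
\sum_jc_j(t-1)^j\in\m^m\iff p^{m-j}\mid c_j\ \text{ for all }j<m.
\end{equation}

\begin{lem} \label{KillLem}
Let $Q$ be a $p$-group of order at most $p^m$, and let $V\leq Q$ be an abelian subgroup normalized by $g\in Q$. Make $V$ an $R$-module by letting $t$ act as conjugation by $g$. Then $\m^mV=0$.
\end{lem}

\begin{proof}
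The subgroup $V$ has a series of length at most $m$ whose factors have order $p$ and are central in $V\langle g\rangle$. Each factor is annihilated by $\m$.
\end{proof}

The next lemma is the pigeonhole argument of Bloch and P\'olya \cite{BlochPol}; compare the last section of \cite{BouRabSol}.

\begin{lem} \label{PigeonLem}
For each $m\geq1$ there is a polynomial $u_m\in\m^m$ of degree less than $pm^2$, with coefficients in $\{0,\pm1\}$ and constant term $\pm1$.
\end{lem}

\begin{proof}
There are $2^{pm^2}>p^{m^2}\geq|R/\m^m|$ polynomials of degree less than $pm^2$ with coefficients in $\{0,1\}$. Take the difference of two which agree modulo $\m^m$, and divide by a power of $t$.
\end{proof}

We fix such polynomials $u_m$ for the rest of the paper. For a bound in the other direction we need the following result.

\begin{thm}[Borwein--Erd\'elyi--K\'os \cite{BEK}] \label{BEKThm}
There is an absolute constant $c$ such that any complex polynomial $\sum_{i=0}^Da_it^i$, with all $|a_i|\leq1$ and $a_0\neq0$, vanishes at $t=1$ to order at most $c\sqrt{D(1-\log|a_0|)}$.
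\end{thm}

\begin{propn} \label{ValProp}
Let $D\geq2$ and $L\geq1$. Let $h\in R$ be nonzero, of width at most $D$, with $\|h\|\leq e^L$. Then there is a positive integer $\lambda\equiv1\pmod p$ such that
\[
\nu_p(h(\lambda))=O\big(\sqrt{DL}\log D+L\big),
\]
with an absolute implied constant.
\end{propn}

\begin{proof}
Multiplying by a power of $t$, we may assume that $h\in\Z[t]$ and $h(0)\neq0$. Let $c_k(t-1)^k$ be the first nonzero term of the Taylor expansion of $h$ at $1$. Theorem \ref{BEKThm}, applied to $h/\|h\|$, gives $k=O(\sqrt{DL})$. Moreover $0<|c_k|\leq e^LD^k$.

Put $\lambda_i=1+pi$ and $M=\min_{i\geq0}\nu_p(h(\lambda_i))$. Write
\[
h=\sum_jb_j\prod_{0\leq i<j}(t-\lambda_i),\qquad b_j\in\Z.
\]
Then $h(1+px)=\sum_jb_jp^jj!\binom xj$. Taking finite differences at $x=0$ shows that $p^M$ divides $b_jp^jj!$, so $\nu_p(b_j)\geq M-2j$. Each $t-\lambda_i$ lies in $\m$, so the $j$th summand of $h$ lies in $\m^{\max(j,M-j)}$. Therefore $h\in\m^{\lceil M/2\rceil}$. By (\ref{TaylorEq}), $M/2\leq k+\log_p|c_k|$, which is the required bound.
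\end{proof}

\subsection{Hall's groups} \label{HallSubsect}

We regard $W=\Z\wr\Z$ as the group of matrices $\left(\begin{smallmatrix}t^k&h\\0&1\end{smallmatrix}\right)$ with $k\in\Z$ and $h\in R$. Its standard generators are given by $(k,h)=(1,0)$ and $(0,1)$. Let $H$ be the group of matrices
\begin{equation} \label{MatrixEq}
\begin{pmatrix}1&x&z\\0&t^k&y\\0&0&1\end{pmatrix},\qquad x,y,z\in R,\ k\in\Z.
\end{equation}
Let $\xi(h)$, $\eta(h)$ and $\zeta(h)$ be the elementary matrices with entry $h$ in the position of $x$, $y$ and $z$ respectively, and let $\tau=\mathrm{diag}(1,t,1)$. Then $\zeta(R)$ is central, and
\[
\xi(h)^\tau=\xi(th),\qquad[\xi(h),\eta(1)]=\zeta(h).
\]
The group $H$ is generated by $\{\xi(1),\eta(1),\tau\}$, and we use the image of this set to generate its quotients. The two diagonal $2\times2$ blocks define homomorphisms from $H$ to copies of $W$. These do not increase word length, and their common kernel is $\zeta(R)$.

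Say that $h\in R$ has \emph{size at most $n$} if its exponents lie in $[-n,n]$ and $\|h\|\leq n^2$. Induction on $n$ shows that if the matrix (\ref{MatrixEq}) has length at most $n$, then $|k|\leq n$, the entries $x,y,z$ have size at most $n$, and $\|x\|,\|y\|\leq n$. Conversely, if the exponents of $h$ lie in $[-n,n]$, then $|\xi(h)|\leq4n+\|h\|$, so that
\begin{equation} \label{LengthEq}
|\zeta(h)|\leq8n+2\|h\|+2.
\end{equation}

A \emph{character} is an additive map $\phi:R\to\Q_p/\Z_p$. It has \emph{level at most $m$} if it vanishes on an ideal $I$ which contains a power of $\m$ and has index at most $p^m$. Intersecting ideals shows that level is subadditive.

\begin{lem} \label{DepthLem}
Let $N$ be an additive subgroup of $R$, let $G=H/\zeta(N)$, and let $h\in R$.
\begin{itemize}
\item[(i)] If $h\in N+\m^m$, then $\zeta(h)$ dies in every $p$-quotient of $G$ of order at most $p^m$.
\item[(ii)] If some character of level at most $m$ vanishes on $N$ but not on $h$, then $\zeta(h)$ survives in a $p$-quotient of $G$ of order at most $p^{4m}$.
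\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{KillLem} to the images of $\xi(R)$ and $\tau$. This shows that $\xi(\m^m)$ dies, and hence so does $\zeta(\m^m)$.

For (ii), let $I$ be an ideal as in the definition of level. The unit $t$ of $R/I$ lies in the $p$-group $1+\m/I$. So the image of $H$ in $\mathrm{GL}_3(R/I)$ is a $p$-group of order at most $p^{4m}$. Since $h\notin N+I$, the element $\zeta(h)$ survives in the quotient of this group by the image of $\zeta(N)$.
\end{proof}

\section{Proofs of main results}

\subsection{The gap}

Call a finitely generated residually $p$ group $G$ \emph{slow} if $\delta_G(n)=o(\sqrt n)$.

\begin{propn} \label{SolvProp}
Every slow group is solvable.
\end{propn}

\begin{proof}
Suppose $G^{(k)}\neq1$. As $G$ is residually nilpotent, there is a largest $m$ with $G^{(k)}\leq\gamma_m$, and $m\geq2^k$. By Lemma \ref{CostLem}, some $g\in G^{(k)}$ of length at most $3\cdot2^km\leq3m^2$ lies outside $\gamma_{m+1}$. This is a nontrivial element of $\gamma_m$, so it has $p$-depth at least $m$. Hence $\delta_G(3m^2)\geq m$. If $G$ is not solvable, this holds for arbitrarily large $m$, and $G$ is not slow.
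\end{proof}

Bounds on $\delta_G$ do not in general pass to quotients. The following special case will suffice.

\begin{lem} \label{CentLem}
If $G$ is slow and $N$ is a normal subgroup of finite cost, then $G/C_G(N)$ is slow.
\end{lem}

\begin{proof}
Let $N$ have cost at most $\kappa$, and let $g\in B(n)\setminus C_G(N)$. Choose $u\in N$ with $[g,u]\neq1$, of minimal length $\ell$. The element $[g,u]$ survives under a surjection $\pi:G\to Q$, where $|Q|=p^a$ and $a\leq\delta_G(2n+2\ell)$.

Since $\pi$ kills $\gamma_{a+1}$, the group $\pi(N)$ is generated by $\pi(N\cap B(\kappa a))$. So some element of $N\cap B(\kappa a)$ fails to commute with $g$. By minimality,
\[
\ell\leq\kappa\,\delta_G(2n+2\ell).
\]
As $G$ is slow, there is a constant $C$ such that $\kappa\,\delta_G(x)\leq x/4+C$ for all $x$. It follows that $\ell\leq n+2C$.

Finally, $g$ survives in $Q/C_Q(\pi(N))$, which is a $p$-quotient of $G/C_G(N)$. Thus $G/C_G(N)$ is residually $p$, and $\delta_{G/C_G(N)}(n)\leq\delta_G(4n+4C)$.
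\end{proof}

\begin{thm} \label{GapRestated}
For a finitely generated residually $p$ group $G$, the following are equivalent: $G$ is slow; $\F^S_{G,p}$ is polynomially bounded; $G$ is virtually nilpotent.
\end{thm}

\begin{proof}
By Proposition \ref{NilpProp}, it suffices to show that a slow group $G$ is virtually nilpotent. By Proposition \ref{SolvProp}, $G$ is solvable, of derived length $k$ say. We use induction on $k$, and may assume that $k\geq2$.

\emph{Step 1: $G$ has an abelian normal subgroup $A$ with $G/A$ virtually nilpotent.} Let $N=C_G(G^{(k-1)})$, which contains $G^{(k-1)}$. By Lemmas \ref{CostLem} and \ref{CentLem}, $G/N$ is slow. It has derived length less than $k$, so it is virtually nilpotent. In particular it is finitely presented. So $N$ is the normal closure of a finite set, and has finite cost.

By Lemma \ref{CentLem} again, $G/C_G(N)$ is slow. It also has derived length less than $k$, since $G^{(k-1)}\leq C_G(N)$, so it too is virtually nilpotent. We may take $A=N\cap C_G(N)$.

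\emph{Step 2: for all $b\in A$ and $g\in G$, there is a nonzero polynomial $u$ with coefficients in $\{0,\pm1\}$ such that $u\cdot b=0$, where $t$ acts on $A$ as conjugation by $g$.} Write $u_m=\sum\epsilon_it^i$. The element $u_m\cdot b=\prod_i(b^{\epsilon_i})^{g^i}$ telescopes to a word of length at most $pm^2(|b|+2|g|)$. By Lemma \ref{KillLem}, it dies in every $p$-quotient of order at most $p^m$. As $G$ is slow, it must be trivial once $m$ is large enough.

\emph{Step 3: $A$ is finitely generated.} The extreme coefficients of the polynomial in Step 2 are $\pm1$. Hence $\langle b^{g^i}:i\in\Z\rangle$ is finitely generated for all $b\in A$ and $g\in G$. Since $G/A$ is finitely presented, $A$ is generated by the conjugates of finitely many elements. Since $G/A$ is virtually polycyclic, $G=A\langle g_1\rangle\cdots\langle g_r\rangle$ for some $g_1,\ldots,g_r\in G$. Applying the previous observation to $g_1,\ldots,g_r$ in turn gives the claim.

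\emph{Step 4: conclusion.} Let $\mu$ be an eigenvalue of $g\in G$ on $A\otimes\mathbb{C}$. Choose a nonzero linear functional $\omega$ with $\omega(b^g)=\mu\,\omega(b)$ for all $b$, and choose $b\in A$ with $\omega(b)\neq0$. Step 2, applied to $b$ and $g^i$, shows that $\mu^i$ is a root of a nonzero polynomial with coefficients in $\{0,\pm1\}$. So $|\mu|^i<2$ for all $i\geq1$, whence $|\mu|\leq1$.

Let $G_0$ be a subgroup of finite index which has nilpotent image in $G/A$, and which acts trivially on $A/3A$ and on the torsion subgroup of $A$. Let $\mu$ be an eigenvalue of an element of $G_0$. Then $(\mu-1)/3$ is an algebraic integer whose conjugates all have modulus at most $2/3$, so $\mu=1$. By Kolchin's theorem, $G_0$ acts unitriangularly on $A\otimes\Q$. Therefore $[A,G_0,\ldots,G_0]=1$ after finitely many steps, and $G_0$ is nilpotent.
\end{proof}

\subsection{The wreath product}

\begin{thm} \label{WreathRestated}
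The group $W$ is residually $p$. There exist $c,C>0$ such that, for all sufficiently large $n$,
\[
c\sqrt n\leq\delta_W(n)\leq C\sqrt n\log(n)^{3/2}.
\]
\end{thm}

\begin{proof}
We use the standard generators. The element $(k,h)=(0,u_m)$ is nontrivial and has length at most $3pm^2$. By Lemma \ref{KillLem}, it dies in all $p$-quotients of order at most $p^m$. This gives the lower bound.

Now let $(k,h)$ be a nontrivial element of length at most $n$. If $k\neq0$, it survives in a cyclic $p$-group of order at most $pn$. Otherwise $h$ is nonzero, of width at most $2n$, and $\|h\|\leq n$. Proposition \ref{ValProp} gives $\lambda\equiv1\pmod p$ and $M=O(\sqrt n\log(n)^{3/2})$ such that $h(\lambda)\not\equiv0\pmod{p^M}$. Substituting $t=\lambda$ and reducing modulo $p^M$ maps $W$ onto a $p$-group of order at most $p^{2M}$, in which our element survives.
\end{proof}

\subsection{Construction of the examples} \label{ConstrSubsect}

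Put $\theta(n)=\sqrt n\log(n)^8$. In this subsection and the next, $f:\N\to\N$ is a nondecreasing function with $f(n)\geq c\,\theta(n)$ for some $c>0$ and all $n$. Implied constants may depend on $p$ and $f$.

Define an increasing sequence by $d_1=3$ and $d_{i+1}=\lceil d_i\log(d_i)^4\rceil$. Below, $j$ ranges over the integers with $pd_1^2<2^{j-1}$. For each such $j$, let $d(j)$ be the largest term of the sequence satisfying $p\,d(j)^2<2^{j-1}$, and put
\[
M_j=f(2^j)+j,\qquad v_j=t^{-2^j}u_{d(j)},\qquad w_j=(t-1)^{M_j}.
\]
We record the following properties.
\begin{itemize}
\item We have $v_j\in\m^{d(j)}$ and $w_j\in\m^{M_j}$.
\item The exponents of $v_j$ lie in $[-2^j,-2^{j-1})$, its coefficient of $t^{-2^j}$ is $\pm1$, and $\|v_j\|\leq2^j$.
\item The sequence $M_j$ is strictly increasing.
\end{itemize}
In particular, the set $\E$ of all the $v_j$ and $w_j$ is linearly independent over $\Q$. Define
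\[
N=\langle\,pv_j-w_j,\ pw_j : j\,\rangle\leq R,\qquad G=H/\zeta(N).
\]
Thus $\langle\E\rangle/N$ is a direct sum of cyclic groups of order $p^2$, generated by the images of the $v_j$. In $G$, the short element $\zeta(pv_j)$ is identified with the deep element $\zeta(w_j)$.

To detect elements of $G$, we need characters of small level which respect infinitely many relations. A Wronskian will deal with the shallow elements of $\E$. The spacing of the sequence $(d_i)$ ensures that all the other elements are so deep that the resulting character kills them automatically.

\begin{propn} \label{SepProp}
For every sufficiently large $n$ there is a finite set $\E_n\subseteq\E$ with the following properties.
\begin{itemize}
\item[(i)] If $w_j\in\E_n$ then $M_j=O(\theta(n))$.
\item[(ii)] Suppose $h\in R$ has size at most $n$ and is not in the $\Q$-span of $\E_n\setminus\{h\}$. Then there is a character $\phi$ of level $O(\theta(n))$ such that $\phi(h)=p^{-2}$ and $\phi$ vanishes on both $\E_n\setminus\{h\}$ and $\E\setminus\E_n$.
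\end{itemize}
\end{propn}

\begin{proof}
Let $d$ be the first term of $(d_i)$ with $d\geq\sqrt n$, and let $d'$ be the next term. For large $n$,
\begin{equation} \label{dEq}
d=O\big(\sqrt n\log(n)^4\big),\qquad\tfrac1{16}\,d\log(n)^4\leq d'=O(\theta(n)).
\end{equation}
Define
\[
\E_n=\{v_j:d(j)\leq d\}\cup\{w_j:M_j<d'\}.
\]
Then (i) holds, and $\E\setminus\E_n\subseteq\m^{d'}$. If $v_j\in\E_n$ then $2^{j-1}\leq pd'^2$. If $w_j\in\E_n$ then $c\,\theta(2^j)<d'$. Hence $|\E_n|=O(\log n)$.

Let $h$ be as in (ii), and list the elements of $\E_n\setminus\{h\}$ as $e_1,\ldots,e_K$. Each has the form
\[
e_i=\rho_iP_i,\qquad\rho_i=t^{\alpha_i}(t-1)^{\beta_i},
\]
where $|\alpha_i|$ and $\beta_i$ are at most $n^{O(1)}$, and $P_i\in\Z[t]$ has degree and norm at most $pd^2$.

\emph{The Wronskian.} Consider the derivation $\Delta=t(t-1)\frac{\mathrm{d}}{\mathrm{d}t}$ of $R$. For $P\in\Z[t]$,
\[
\Delta(\rho_iP)=\rho_i\cdot\big((\alpha_i(t-1)+\beta_it)P+\Delta P\big).
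\]
So for $0\leq k\leq K$ we have $\Delta^ke_i=\rho_iP_{i,k}$, where $P_{i,k}\in\Z[t]$ has degree at most $pd^2+k$ and norm at most $n^{O(k+1)}$. Similarly, $\Delta^kh$ has exponents in $[-n,n+k]$ and norm at most $n^{O(k+1)}$.

For $x\in R$, let $\Wr(x)$ be the determinant of the matrix with rows
\[
\big(\Delta^kx,\ P_{1,k},\ \ldots,\ P_{K,k}\big),\qquad0\leq k\leq K.
\]
Then $\Wr(x)=\sum_{k=0}^Kc_k\Delta^kx$ for some $c_k\in\Z[t]$ which do not depend on $x$. Moreover $\Wr(x)\rho_1\cdots\rho_K$ is the Wronskian of $x,e_1,\ldots,e_K$ with respect to $\Delta$. The field of constants of $\Delta$ in $\Q(t)$ is $\Q$, so this Wronskian vanishes exactly when $x,e_1,\ldots,e_K$ are linearly dependent over $\Q$. Thus $\Wr(e_i)=0$ for all $i$, while $\Wr(h)\neq0$.

Since $K=O(\log n)$ and $n\leq d^2$, the Laurent polynomial $\Wr(h)$ has width $O(d^2\log n)$. Expanding the determinant gives
\[
\log\|\Wr(h)\|=O\big((K+1)^2\log n\big)=O(\log(n)^3).
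\]
By Proposition \ref{ValProp}, there is a positive integer $\lambda\equiv1\pmod p$ such that
\begin{equation} \label{nuEq}
\nu:=\nu_p\big(\Wr(h)(\lambda)\big)=O\big(d\log(n)^3\big).
\end{equation}

\emph{The character.} Define
\[
\phi(x)=\frac{\Wr(x)(\lambda)}{p^2\,\Wr(h)(\lambda)}\ \in\Q_p/\Z_p.
\]
Then $\phi(h)=p^{-2}$ and $\phi(e_i)=0$ for all $i$. We claim that $\phi$ vanishes on the ideal
\[
I=\big(p^{\nu+2},\ (t-\lambda)^{K+1}\big).
\]
It vanishes on $p^{\nu+2}R$, because evaluation at $\lambda$ maps $R$ into $\Z_p$. If $x$ is divisible by $(t-\lambda)^{K+1}$, then $\Delta^kx$ vanishes at $\lambda$ for all $k\leq K$, so $\phi(x)=0$. This proves the claim.

Since $\m=(p,t-\lambda)$, the ideal $I$ contains $\m^{\nu+K+2}$. Its index is $p^{(\nu+2)(K+1)}$, so by (\ref{dEq}) and (\ref{nuEq}), $\phi$ has level $O(d\log(n)^4)=O(\theta(n))$. The same estimates give $\nu+K+2\leq d'$ for large $n$. Therefore $\E\setminus\E_n\subseteq\m^{d'}\subseteq I$, and $\phi$ vanishes on this set too.
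\end{proof}

\begin{coroll} \label{DualCor}
For each $j$ there are characters $\phi_j$ and $\psi_j$ of level $O(M_j)$ such that:
\begin{itemize}
\item[(i)] $\phi_j(v_j)=p^{-2}$, and $\phi_j$ vanishes on $\E\setminus\{v_j\}$;
\item[(ii)] $\psi_j(w_j)=p^{-1}$, and $\psi_j$ vanishes on $pR$ and on $w_i$ for all $i\neq j$.
\end{itemize}
The characters $p\phi_j$ and $\phi_j+\psi_j$ vanish on $N$.
\end{coroll}

\begin{proof}
For (i), apply Proposition \ref{SepProp} to $h=v_j$, with $n$ the larger of $2^j$ and a sufficiently large constant. Note that $\theta(2^j)=O(M_j)$.

For (ii), let $\psi_j(x)$ be $p^{-1}$ times the coefficient of $(t-1)^{M_j}$ in the Taylor expansion of $x$ at $1$. This character vanishes on the ideal $(p,(t-1)^{M_j+1})$, so has level at most $M_j+1$.

The last assertion follows by evaluating on the generators of $N$. For instance, $(\phi_j+\psi_j)(pv_j-w_j)=p^{-1}-p^{-1}=0$.
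\end{proof}

\subsection{Bounds on residual $p$-finiteness growth}

Let $G$ be the group constructed in Subsection \ref{ConstrSubsect}.

\begin{propn} \label{UBProp}
The group $G$ is residually $p$, and $\delta_G(n)=O(f(n))$.
\end{propn}

\begin{proof}
We may assume that $n$ is large. Lift a nontrivial element of $B(n)$ to an element of $H$ of length at most $n$. If the lift is not in $\zeta(R)$, then it survives under one of the two maps to $W$. Both factor through $G$, so Theorem \ref{WreathRestated} gives the required bound.

Otherwise the lift is $\zeta(h)$, where $h\notin N$ has size at most $n$. By Lemma \ref{DepthLem} (ii), it suffices to find a character of level $O(f(n))$ which vanishes on $N$ but not on $h$. If $h$ is not in the $\Q$-span of $\E_n$, then Proposition \ref{SepProp} gives such a character, since it gives one vanishing on all of $\E$.

Suppose then that $h=\sum a_jv_j+\sum b_jw_j$ is a rational combination of elements of $\E_n$. The coefficient of $t^{-2^j}$ in $h$ is $\pm a_j$. So $a_j$ is an integer, and is zero unless $2^j\leq n$. The $b_j$ are Taylor coefficients at $1$ of the polynomial part of $h$, so they are integers too. Put $c_j=a_j+pb_j$, so that
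\[
h\equiv\sum_jc_jv_j\pmod N.
\]
If $c_j\neq0$, then either $2^j\leq n$ or $w_j\in\E_n$. In the first case $M_j\leq f(n)+\log_2n$, and in the second $M_j=O(\theta(n))$. In both cases $M_j=O(f(n))$.

If some $c_j$ is not divisible by $p$, then $p\phi_j(h)=c_j/p\neq0$. Otherwise $\sum c_iv_i\in pR$. As $h\notin N$, some $c_j$ is not divisible by $p^2$, and then $(\phi_j+\psi_j)(h)=c_j/p^2\neq0$. By Corollary \ref{DualCor}, in either case we have found a suitable character.
\end{proof}

\begin{propn} \label{LBProp}
There exists $C$ such that $\delta_G(Cn)\geq f(n)$ for all $n$.
\end{propn}

\begin{proof}
The element $\zeta(pv_j)$ is nontrivial in $G$, and has length $O(2^j)$ by (\ref{LengthEq}). Since $pv_j\in N+\m^{M_j}$, Lemma \ref{DepthLem} (i) shows that its $p$-depth exceeds $M_j\geq f(2^j)$. Take the least admissible $j$ with $2^j\geq n$.
\end{proof}

These two propositions give our general realization theorem, which needs no regularity hypothesis.

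\begin{thm} \label{TechSpec}
Let $f:\N\to\N$ be nondecreasing, with $f(n)\geq c\sqrt n\log(n)^8$ for some $c>0$ and all $n$. Then there is a centre-by-metabelian residually $p$ group $G$, generated by a set $S$ of three elements, and a constant $C$, such that for all $n$,
\[
p^{f(n)}\leq\F^S_{G,p}(Cn)\quad\text{and}\quad\F^S_{G,p}(n)\leq p^{Cf(n)}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainSpec} and Corollary \ref{MainCor}]
Theorem \ref{MainSpec} follows from Theorem \ref{TechSpec} and Lemma \ref{RegLem}. In Corollary \ref{MainCor}, Theorem \ref{MainGap} excludes $0<\alpha<1/2$. The value $0$ is attained by $\Z$, and the value $1/2$ by $\Z\wr\Z$. For $\alpha>1/2$, apply Theorem \ref{MainSpec} to $F(n)=2^{\lceil n^\alpha\rceil}$.
\end{proof}

\begin{rmrk} \normalfont
Corollary \ref{MainCor} has a counterpart for the growth function $\F^{\mathrm{nil}}_G$ of \cite{BouRab,BouRabSol}, defined using all finite nilpotent quotients. A nilpotent group of order at most $2^m$ has class at most $m$, so Proposition \ref{SolvProp} and Lemma \ref{CentLem} go through unchanged. In Step 2 of Theorem \ref{GapRestated}, replace $u_m$ by a nonzero polynomial with coefficients in $\{0,\pm1\}$ which is divisible by $(t-1)^m$. Pigeonholing the first $m$ Taylor coefficients gives one of degree $O(m^2\log m)$. Hence a finitely generated residually nilpotent group with $\log\F^{\mathrm{nil}}_G(n)=o(\sqrt{n/\log n})$ is virtually nilpotent. Theorem \ref{TechSpec} holds as stated for $\F^{\mathrm{nil}}_G$, since the elements $\zeta(pv_j)$ have order $p$, and so survive in a finite nilpotent quotient only if they survive in its Sylow $p$-subgroup.
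\end{rmrk}

\subsection{Bounds on residual girth}

\begin{thm} \label{TechGirth}
Let $f:\N\to\N$ be nondecreasing, with $f(n)\geq cn$ for some $c>0$ and all $n$. Then there is a residually $p$ group $G$, generated by a finite set $S$, and a constant $C$, such that for all $n$,
\[
p^{f(n)}\leq\F^S_G(Cn)\quad\text{and}\quad\RG^S_{G,p}(n)\leq p^{Cf(Cn)}.
\]
\end{thm}

\begin{proof}
Multiplying $f$ by a constant, we may assume that $f(n)\geq n$. Let $\bar H$ be defined like $H$, but over $\bar R=\mathbb{F}_p[t,t^{-1}]$. For $j\geq0$, let $q_j$ be the least power of $p$ with $q_j\geq p^2f(p^j)$, and put $A_j=p^j+q_j\Z$. As $q_j\geq p^{j+2}$, every element of $A_j$ has valuation $j$. Let $\chi_j:\bar R\to\mathbb{F}_p$ be the sum of the coefficients indexed by $A_j$. Put
\[
N=\bigcap_{j\geq 0}\ker\chi_j,\qquad G=\bar H/\zeta(N).
\]

For the upper bound, let $J$ be least with $p^J>4n$, and put $q=q_J$. Since $q_j$ divides $q$ for $j\leq J$, the corresponding $\chi_j$ factor through $\bar R/(t^q-1)$. Reduce $\bar H$ modulo $t^q-1$, and then factor out the image of $\zeta(\bigcap_{j\leq J}\ker\chi_j)$. This gives a $p$-quotient $Q$ of $G$, of order at most $qp^{3q}$, where $q\leq p^3f(4pn)$.

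Consider a nontrivial element of $B(2n)$, lifted to a matrix (\ref{MatrixEq}) of length at most $2n$. If $(x,y,k)\neq(0,0,0)$, it survives in $Q$ because $q>4n$. Otherwise $\chi_j(z)\neq0$ for some $j$. Then $A_j$ meets $[-2n,2n]$, so $j\leq J$, and again the element survives. Hence $B(n)$ injects into $Q$.

For the lower bound, note that $\zeta(t^{p^j})$ is nontrivial in $G$ and has length $O(p^j)$. Let $Q$ be any finite quotient in which it survives. The image $V$ of $\xi(\bar R)$ in $Q$ is an $\mathbb{F}_p$-vector space, on which $\tau$ acts with some order $T$. The image of $\zeta(t^i)=[\xi(t^i),\eta(1)]$ in $Q$ depends only on $i$ modulo $T$.

Suppose that $q_j$ does not divide $T$. Then some multiple $T'$ of $T$ has valuation $\nu_p(q_j)-1>j$. The integer $p^j+T'$ has valuation $j$ and is not in $A_j$, so it lies in none of the sets $A_i$. Thus $t^{p^j+T'}\in N$, and $\zeta(t^{p^j})$ dies in $Q$, a contradiction.

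So some power $\sigma$ of $\tau$ acts on $V$ with order $q_j$. Then $\sigma-1$ is nilpotent and $(\sigma-1)^{q_j/p}\neq0$. Therefore $\dim V>q_j/p\geq f(p^j)$, and $|Q|\geq p^{f(p^j)}$. Taking the least $j$ with $p^j\geq n$ completes the proof.
\end{proof}

Since $\F^S_G\leq\RG^S_G\leq\RG^S_{G,p}$, Theorem \ref{MainGirth} follows from Theorem \ref{TechGirth} and Lemma \ref{RegLem}.

\section{Final questions}

Our results leave a polylogarithmic window in the exponent, between Theorems \ref{MainGap} and \ref{MainSpec}. The proof of Theorem \ref{WreathRestated} shows that $\delta_W$ is governed by the largest power of $\m$ containing a nonzero polynomial of given degree and norm. This is a $p$-adic relative of the classical problem of the order of vanishing of such polynomials at $1$.

\begin{qu}
Is there a finitely generated group $G$ with $\F_{G,p}\approx^s\exp(\sqrt n)$? Is $\Z\wr\Z$ such a group?
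\end{qu}

For a group which is not virtually nilpotent, Theorem \ref{MainGap} gives $\delta_G(n)\geq c\sqrt n$ only for infinitely many $n$.

\begin{qu}
Must this inequality hold for all sufficiently large $n$?
\end{qu}

Finally, Theorems \ref{MainGap} and \ref{MainGirth} leave undecided the behaviour of $\RG_{G,p}$ between $\exp(\sqrt n)$ and $\exp(n)$. A group with superpolynomial but subexponential $\RG_{G,p}$ would have intermediate word growth. By \cite{Milnor,Wolf} it could not be solvable, so the constructions given here cannot produce one. The following part of Bradford's questions therefore remains open.

\begin{qu}
Can $\RG_{G,p}$, or $\RG_G$, be superpolynomial and subexponential?
\end{qu}

\end{document}
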